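\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cG{\mathcal{G}}

\begin{document}
\title{Classical Intervals After Changepoint Detection:\\
The Exact Price of Selection for Binary Segmentation\\ and the Fused Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Classical tests are optimistic at changepoints found in the same data. The usual
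remedies condition on the output of the detection algorithm, hold out
information, or guard against every location it could have reported. We
determine how large a correction is actually needed. After $k$ steps of binary
segmentation or the fused lasso, applied to $n$ Gaussian observations with an
arbitrary mean vector, the classical intervals for the jumps cover
simultaneously once their half-width is $\sqrt{2\log(k\log n)}+o(1)$ standard
errors. This value is exact, and no other construction improves the worst-case
length by more than a constant factor. Circular binary segmentation needs
$\sqrt{2\log n}$ after a single step. For windows of prespecified width, the
first two algorithms need only an additive constant beyond the Bonferroni
correction for $k$ tests. We also allow data-driven stopping, arbitrary pruning,
unknown variance and heavy tails, where algorithm-free corrections are
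polynomial in $n$. All the upper bounds follow from one inequality: whatever the
signal, the law of the noise around a detected changepoint is dominated by that
of fresh noise, up to a factor quadratic in its oscillation.

\medskip\noindent
{\it Keywords:} binary segmentation; changepoint detection; fused lasso; heavy
tails; post-selection inference.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A changepoint analysis usually has two stages. An algorithm proposes locations
at which the mean of a sequence shifts, and the analyst then asks how large each
shift is. We consider observations
\begin{equation}
\label{eq:model}
Y_i=\theta_i+\sigma Z_i,\quad i=1,\ldots,n,
\end{equation}
where $n\ge3$ and the $Z_i$ are i.i.d.\ with mean zero, variance one and a
bounded density $f$. Nothing is assumed about $\theta\in\R^n$. In the language
of selective inference, this is the {\it saturated model}.

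\citet{hyun2021} constructed exact post-detection tests for binary segmentation
(BS), its wild (WBS) and circular (CBS) variants, and the fused lasso (FL), by
conditioning on the output of the algorithm. They also documented the
difficulties. Conditioning costs power, data-driven stopping costs more, and the
heavy tails of copy number data make the tests optimistic. One can instead
protect all contrasts at once, at a price of $\sqrt{2\log n}$ standard errors
under Gaussian noise and a power of $n$ under heavy tails. Neither approach
tells us how much these algorithms really distort classical inference. To pose
that question, consider the following procedure.

\begin{enumerate}
\item Run the algorithm for $k$ steps on all of the data. Sort the detected
changepoints as $\hat c_1<\cdots<\hat c_k$, and put $\hat c_0=0$ and
$\hat c_{k+1}=n$.
\item For each $j$, let $v_j$ be the unit vector for which $v_j^Ty$ is a positive
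multiple of the mean of $y$ on $(\hat c_j,\hat c_{j+1}]$ minus its mean on
$(\hat c_{j-1},\hat c_j]$. We call $v_j$ a {\it segment contrast}.
\item Report $v_j^TY\pm\sigma x$ as an interval for $v_j^T\theta$, where the
multiplier $x$ does not depend on the data. Reject $H_0:v_j^T\theta=0$ if the
interval excludes zero.
\end{enumerate}
The smallest multiplier that makes this procedure valid is
\begin{equation}
\label{eq:K}
K_{n,k}(\alpha)=\inf\Big\{x:\ \sup_{\theta\in\R^n}
\P_\theta\Big(\max_j|v_j^T(Y-\theta)|>\sigma x\Big)\le\alpha\Big\}.
\end{equation}

We prove that for BS and FL, with Gaussian noise and uniformly over
$3\le k\le n/2$,
\begin{equation}
\label{eq:main}
K_{n,k}(\alpha)=x_{n,k}+o(1),\qquad\text{where }
x_{n,k}=\sqrt{2\log(k\log n)}.
\end{equation}
Each step searches about $n$ locations, yet it costs only as much as $\log n$
tests, for every signal. Even this factor comes solely from the data-dependent
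lengths of the segments, and it disappears if the comparison window is chosen in
advance. Table~\ref{tab:summary} summarizes the results. They rest on
Theorem~\ref{thm:transfer}, which compares the noise near a detected changepoint
with the noise near a fixed location, for an arbitrary statistic and under
\eqref{eq:model} alone.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcc}
\toprule
Setting & BS and FL & Arbitrary algorithm\\
\midrule
Gaussian, windows of half-width $h$ & $\le\sqrt{2\log k}+O(1)$ &
$\sqrt{2\log(n/h)}+O(1)$\\
Gaussian, segment contrasts & $\sqrt{2\log(k\log n)}+o(1)$ &
$\sqrt{2\log n}+o(1)$\\
Student $t_\nu$, $\nu>2$, segment contrasts, $k$ fixed &
$\le(1+o(1))\sqrt{2\log\log n}$ & $\ge c\,n^{1/\nu}$\\
\bottomrule
\end{tabular}
\caption{\it\small Multipliers for simultaneous coverage at a fixed level,
uniformly in $\theta$. In the last two rows, one step of CBS already requires
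the value in the right column.}
\label{tab:summary}
\end{table}

\subsection{Motivating example: largest observation and largest partial sum}

Take $\theta=0$ and Gaussian noise. The largest observation is about
$\sqrt{2\log n}$ standard errors above its mean, because all $n$ observations
compete on equal terms. Now consider the largest partial sum, which is
essentially what the first step of FL selects. A fluctuation of $x$ standard
errors in a block of length $\ell$ lifts the partial sums there by
$x\sqrt\ell$. This helps the block win only if it was already within
$x\sqrt\ell$ of the lead. A random walk spends time of order $x^2\ell$ that
close to its maximum, so only about $x^2$ blocks compete, however large $n$ is.
A factor $x^2$ is negligible against a tail probability $e^{-x^2/2}$.

This heuristic concerns one step and no signal. In general, the signal adds an
arbitrary drift, and each step depends on all earlier ones. We show that the
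expected number of competing blocks is nevertheless $O(kx^2)$.

\subsection{Related work}

Conditional inference \citep{lee2016,fithian2014} was brought to changepoints by
\citet{hyun2018,hyun2021}. \citet{duy2020}, \citet{jewell2022} and
\citet{carrington2025} gain power by conditioning on less, and \citet{he2026}
and \citet{dharamshi2026} use external randomization. Exact conditional coverage
is a stronger requirement than \eqref{eq:K}, and intervals obtained from
polyhedral conditioning typically have infinite expected length
\citep{kivaranovic2021}.

Algorithm-free corrections follow the simultaneous approach of \citet{berk2013}.
For changepoints, see \citet{frick2014}, \citet{fryzlewicz2024} and especially
\citet{jia2024}, whose family-wise error guarantee is the closest to ours. Such
corrections are of order $\sqrt{\log(n/\ell)}$ at scale $\ell$, so our gain is
on short segments and windows. \citet{zrnic2024} correct only for selections
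that are plausible given the data, which yields data-dependent widths. For the
first step of BS, a bound of order $\sqrt{\log\log n}$ goes back to
\citet{darling1956}. We know of no bound for general $k$ that is uniform in
$\theta$ and smaller than the simultaneous one.

The picture of a random walk near its maximum comes from the path decomposition
of \citet{williams1974}. \citet{ota2026} bounds the diameter of the set of
near-maximizers of a Gaussian process with drift, whereas we need its covering
numbers at every scale. Our proof conditions on the data outside a window and on
the sum inside it, as \citet{carrington2025} do to construct tests. Its final
step resembles the good-$\lambda$ method of \citet{burkholder1970}.

\section{Preliminaries}

\subsection{Review: changepoint algorithms}
\label{sec:algorithms}

Position $t\in\{1,\ldots,n-1\}$ lies between observations $t$ and $t+1$. Write
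$(s,e]=\{s+1,\ldots,e\}$ and $S_t=y_1+\cdots+y_t$. For $s<b<e$, define the unit
vectors
\begin{equation}
\label{eq:vectors}
u_{s,e}=\frac{\one_{(s,e]}}{\sqrt{e-s}},\qquad
g_{s,b,e}=\sqrt{\frac{b-s}{e-s}}\,u_{b,e}-\sqrt{\frac{e-b}{e-s}}\,u_{s,b}.
\end{equation}
Thus $v_j=g_{\hat c_{j-1},\hat c_j,\hat c_{j+1}}$. We call $(s,b]$ and $(b,e]$
the {\it arms} of $g_{s,b,e}$. The CUSUM statistic $g_{s,b,e}^Ty$ measures how
far $S_b$ lies below a chord:
\begin{equation}
\label{eq:chord}
\sqrt{\frac{(b-s)(e-b)}{e-s}}\;g_{s,b,e}^Ty
=\frac{e-b}{e-s}S_s+\frac{b-s}{e-s}S_e-S_b .
\end{equation}

\paragraph{Binary segmentation.} At each step of BS \citep{vostrikova1981}, an
unselected position $b$ has score $|g_{s,b,e}^Ty|$, where $(s,e]$ is its segment
in the current partition. The highest score is selected, with ties going to the
smallest position. The algorithm stops after $k$ steps, or alternatively when no
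score exceeds a given threshold.

\paragraph{Wild and circular variants.} WBS \citep{fryzlewicz2014} draws $B$
intervals $(s,e]$ independently of the data. The score of $b$ is the largest
$|g_{s,b,e}^Ty|$ over those intervals with $s<b<e$ that have not yet been split.
The first step of CBS \citep{olshen2004} selects the pair $1\le a<b\le n-1$ that
maximizes $|S_b-S_a-\ell S_n/n|/\sqrt{\ell(n-\ell)/n}$, where $\ell=b-a$.

\paragraph{Fused lasso.} The FL fit $\hat\theta$ \citep{tibshirani2005}
minimizes
$\frac12\|y-\vartheta\|_2^2+\lambda\sum_t|\vartheta_{t+1}-\vartheta_t|$. Let
$\cC_\lambda(y)$ be its set of jumps. Its partial sums $\hat S_t$ are
characterized by the optimality conditions
\begin{equation}
\label{eq:kkt}
\hat S_n=S_n,\qquad |\hat S_t-S_t|\le\lambda\ \text{ for all }t,\qquad
\hat S_t-S_t=\lambda\,\mathrm{sign}(\hat\theta_{t+1}-\hat\theta_t)\
\text{ for }t\in\cC_\lambda(y),
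\end{equation}
which describe a taut string in a tube \citep{davies2001}. The fit is continuous
in $\lambda$, and $\cC_\lambda$ grows as $\lambda$ decreases
\citep{friedman2007,hoefling2010}. Hence each $t$ has an entry time
$\lambda_t\ge0$ such that $t\in\cC_\lambda$ if and only if $\lambda<\lambda_t$.
The $k$-step FL returns the positions whose entry time is at least the $k$th
largest. Almost surely there are exactly $k$ of them (Appendix~\ref{app:fl}).

\subsection{Review: random walks}

Extend the noise to an i.i.d.\ sequence $(Z_i)_{i\in\mathbb Z}$. The
{\it oscillation} of $z\in\R^\ell$ is $R(z)=\max_{t\le\ell}|z_1+\cdots+z_t|$.
Put $T_t=Z_1+\cdots+Z_t$ and $R_m=R(Z_{1:m})$. Doob's inequality gives
$\E R_m^2\le4m$. The next lemma collects standard consequences of the local
limit theorem and is proved in Appendix~\ref{app:walk}.

\begin{lemma}
\label{lem:walk}
As $\tau\to\infty$,
\[
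\eta(\tau):=\sup_m\E\big[(1+R_{3m}^2/m)\,\one\{R_{3m}>\tau\sqrt m\}\big]\to0.
\]
Let $\P_s$ be the law of $Z_{1:3m}$ given $T_{3m}=s$. For each $\tau\ge1$ there
are $m_\tau$, $L_\tau$ and $c_\tau\in(0,1]$, depending only on $\tau$ and $f$,
such that for $m\ge m_\tau$ and $|s|\le\tau\sqrt m$:
\begin{itemize}
\item[(a)] under $\P_s$, the joint density of any $m$ coordinates is at most
$1/c_\tau$ times their unconditional density;
\item[(b)] $\P_s(R_{3m}\le L_\tau\sqrt m)\ge1/2$;
\item[(c)] $\P_s(\varsigma T_t>(\tau+1)\sqrt m)\ge c_\tau$ for $m\le t\le2m$ and
$\varsigma\in\{-1,1\}$.
\end{itemize}
\end{lemma}

Throughout, $C$ and $c$ denote positive constants that may change from line to
line. They never depend on $n$, $k$, $\theta$, $\sigma$ or the algorithm.

\section{Classical inference for changepoint algorithms}

We first isolate the property of BS and FL that limits selection bias. We then
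prove the main inequality, apply it to contrasts, and show that the resulting
bounds are sharp.

\subsection{Tube-shaped selection events}

An algorithm is a measurable map $y\mapsto\cC(y)\subseteq\{1,\ldots,n-1\}$. A
{\it run} is a finite, nonempty set of consecutive positions. For a run $W$ and
$a\in\R^W$, let
\[
y^a=y+\sum_{t\in W}a_t\big(\one_{\{t\}}-\one_{\{t+1\}}\big).
\]
This moves $S_t$ by $a_t$ for $t\in W$ and leaves the other partial sums
unchanged.

\begin{definition}
\label{def:tube}
We call $\cC$ a {\it tube algorithm} if for every $y$ there are intervals
$I_t(y)\ni0$, $t\notin\cC(y)$, such that for every run $W$ disjoint from
$\cC(y)$ and every $a\in\R^W$,
\[
\cC(y^a)\cap W=\emptyset\iff a_t\in I_t(y)\ \text{ for all }t\in W.
\]
\end{definition}

The intervals may be unbounded or degenerate, and need not be closed. What
matters is that each unselected partial sum is constrained separately. CBS lacks
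this property, because it constrains differences $S_b-S_a$ between unselected
positions.

\begin{proposition}
\label{prop:bs}
BS is a tube algorithm under either stopping rule. Given its intervals, so is
WBS, once their endpoints in $\{1,\ldots,n-1\}$ are added to its output.
\end{proposition}

\begin{proof}
Run BS on $y$, and let $t\notin\cC(y)$. By \eqref{eq:chord}, the score of $t$ at
any step is the absolute value of an affine function of $S_t$. Apart from $S_t$,
it involves only partial sums at $\cC(y)\cup\{0,n\}$. Hence the shifts of $S_t$
for which $t$ still loses to that step's winner form an interval containing $0$.
Let $I_t(y)$ be the intersection of these intervals over all steps. Under the
threshold rule, also require that the final score of $t$ not exceed the
threshold.

Now run BS on $y^a$. Until a position in $W$ is selected, all scores outside $W$
are the same as for $y$, and so are the selections. A position in $W$ is
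therefore selected at the first step at which one of the above constraints
fails, and never if all of them hold. For WBS the score is a maximum of such
absolute values, which involve partial sums at the interval endpoints. Since $W$
avoids these endpoints, the same argument applies.
\end{proof}

\begin{proposition}
\label{prop:fl}
FL is a tube algorithm, both for fixed $\lambda>0$ and for a fixed number of
steps.
\end{proposition}

The proof uses \eqref{eq:kkt} and is given in Appendix~\ref{app:fl}.

\subsection{The noise near a detected changepoint}

A {\it tiling} of length $\ell$ is a partition of $\mathbb Z$ into blocks of
$\ell$ consecutive integers. We write $Z_V\in\R^\ell$ for the noise in block
$V$, and set
\[
\kappa=2+\E|\cC(Y)|.
\]
Thus $\kappa=k+2$ for $k$-step BS or FL, and $\kappa\le k+2B+2$ for WBS.

\begin{theorem}
\label{thm:transfer}
There is a constant $C$, depending only on $f$, such that for every tube
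algorithm, all $n$, $\theta$, $\sigma$ and $\ell$, every tiling $\cP$ of length
$\ell$, and every measurable $F:\R^\ell\to[0,\infty)$,
\begin{equation}
\label{eq:transfer}
\E\sum_{V\in\cP}\one\{\cC(Y)\cap V\ne\emptyset\}\,F(Z_V)
\;\le\;C\kappa\;\E\Big[F(Z_{1:\ell})\Big(1+\frac{R_\ell^2}{\ell}\Big)\Big].
\end{equation}
\end{theorem}

For $k$ locations fixed in advance, the left side would be at most $k\,\E F$.
For an arbitrary algorithm it can be of order $(n/\ell)\,\E F$. The exponent 2
in \eqref{eq:transfer} cannot be lowered: if a single partial sum is raised by a
large multiple of $\sqrt n$, the first step of FL selects it with high
probability, wherever it lies.

The proof strengthens \eqref{eq:transfer} to blocks that are nearly selected.
This yields two inequalities that can be solved against each other.

\begin{proof}
The map $z\mapsto\cC(\theta+\sigma z)$ is again a tube algorithm, so we may take
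$\theta=0$ and $\sigma=1$. Add $0$ and $n$ to the output, whose expected size is
then $\kappa$, and put $I_t=\R$ for $t<0$ and $t>n$. Definition~\ref{def:tube}
now holds for all runs in $\mathbb Z$.

\medskip\noindent\textbf{Margins.}
Let $d_t(z)=0$ if $t\in\cC(z)$, and $d_t(z)=\inf\{|a|:a\notin I_t(z)\}$
otherwise. For a run $W$, put $d(W;z)=\min_{t\in W}d_t(z)$ and $d(W)=d(W;Z)$. By
Definition~\ref{def:tube},
\[
d(W;z)=\inf\{\|a\|_\infty:\ a\in\R^W,\ \cC(z^a)\cap W\ne\emptyset\}.
\]
For $W=\{t\}$ the infimum may be taken over rational $a$, so margins are
measurable. We use two facts. The first is the triangle inequality, and the
second holds because $I_t(z)$ is an interval containing $0$.
\begin{itemize}
\item[(M1)] $d(W;z^a)\le d(W;z)+\|a\|_\infty$ for $a\in\R^W$.
\item[(M2)] If $\cC(z)\cap W=\emptyset$, $t\in W$ and $d_t(z)\le\delta$, there is
a sign $\varsigma$ such that $\cC(z^a)$ meets $W$ for every $a\in\R^W$ with
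$\varsigma a_t>\delta$.
\end{itemize}

\noindent\textbf{Two unknown constants.}
Fix an integer $m_0$, to be chosen in Step 3. Let $A$ be the smallest constant
such that
\begin{equation}
\label{eq:A}
\E\sum_{V\in\cP}\one\{d(V)\le\delta\}\,F(Z_V)\le
A\,\E\Big[F(Z_{1:\ell})\Big(1+\frac{\delta^2+R_\ell^2}{\ell}\Big)\Big]
\end{equation}
for all tilings of length $\ell\ge m_0$, all $\delta\ge0$ and all $F\ge0$. Let
$M$ be the supremum of $\E\#\{U:d(U)\le\sqrt m\}$ over tilings $\{U\}$ of length
$m\ge m_0$. Only blocks meeting $\{0,\ldots,n\}$ have finite margin, so $A$ and
$M$ are at most $n+1$. Merging $\lceil x^2\rceil$ consecutive blocks shows that
\begin{equation}
\label{eq:merge}
\E\#\{U:d(U)\le x\sqrt m\}\le\lceil x^2\rceil M\qquad(x\ge1).
\end{equation}

Fix $\tau\ge2$ with $m_\tau\le m_0$. For a block $U$ in a tiling of length
$m\ge m_0$, let $\tilde U$ be the union of $U$ and its two neighbors, and let
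$W_U$ be $\tilde U$ without its last point. Call $U$ {\it regular} if
$R(Z_{\tilde U})\le\tau\sqrt m$. The sets $\tilde U$ form three tilings of length
$3m$. Applying \eqref{eq:A} to each gives, for any $H\ge0$,
\begin{multline}
\label{eq:irregular}
\E\sum_U\one\{d(U)\le\sqrt m,\ U\text{ irregular}\}\,H(Z_{\tilde U})\\
\le A\,\E\big[H(Z_{1:3m})\,(4+R_{3m}^2/m)\,\one\{R_{3m}>\tau\sqrt m\}\big].
\end{multline}
The {\it environment} of $U$ consists of the noise outside $\tilde U$ and the
sum $s$ of the noise inside it. Given the environment, $Z_{\tilde U}$ has law
$\P_s$. Any two configurations with the same environment are of the form $z$ and
$z^a$, where $a\in\R^{W_U}$ is the difference of their partial sums within
$\tilde U$.

\medskip\noindent\textbf{Step 1: bounding $M$ in terms of $A$.}
Let $E_U$ be the event that $U$ is regular, $d(U)\le\sqrt m$, and $\cC(Z)$
avoids $W_U$. Fix an environment compatible with some $z\in E_U$. Then
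$|s|\le\tau\sqrt m$. Choose $t\in U$ with $d_t(z)\le\sqrt m$, and take
$\varsigma$ from (M2). Since $z$ is regular, the output meets $W_U$ for every
configuration in this environment whose partial sum up to $t$ within $\tilde U$,
multiplied by $\varsigma$, exceeds $(\tau+1)\sqrt m$. By Lemma~\ref{lem:walk}(c),
this has conditional probability at least $c_\tau$. In all other environments
$E_U$ is impossible. Therefore
\[
\P(E_U)\le c_\tau^{-1}\,\P(\cC(Z)\cap W_U\ne\emptyset).
\]
If $d(U)\le\sqrt m$, then $\cC(Z)$ meets $W_U$, or $E_U$ occurs, or $U$ is
irregular. Each position lies in at most three of the runs $W_U$. Summing over
$U$ and using \eqref{eq:irregular} with $H=1$, we obtain
\begin{equation}
\label{eq:step1}
M\le6\kappa/c_\tau+4\eta(\tau)A.
\end{equation}

\noindent\textbf{Step 2: bounding $A$ in terms of $M$.}
Fix $\cP$, $\ell$, $\delta$ and $F$ as in \eqref{eq:A}. Write
$F=\sum_{r\ge1}F_r$, where
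\[
F_r(z)=F(z)\,\one\{r-1\le(\delta^2+R(z)^2)/\ell<r\}.
\]
Fix $r$ with $F_r\not\equiv0$, and put $m=r\ell$. Then $\delta\le\sqrt m$, and
$R(z)\le\sqrt m$ whenever $F_r(z)>0$. Merge the blocks of $\cP$ in groups of $r$
to form blocks $U$ of length $m$, and let
$H(Z_{\tilde U})=\sum_{V\subseteq U}F_r(Z_V)$. Then $\E H=r\,\E F_r$, and
\begin{equation}
\label{eq:lift}
\sum_V\one\{d(V)\le\delta\}F_r(Z_V)\le
\sum_U\one\{d(U)\le\sqrt m\}H(Z_{\tilde U}).
\end{equation}

Consider first the irregular $U$. If $V\subseteq U$ and $F_r(Z_V)>0$, then
$R(Z_{\tilde U})\le R'+\sqrt m$, where $R'$ is the oscillation of $Z_{\tilde U}$
with the coordinates in $V$ deleted. The variable $R'$ is independent of $Z_V$
and stochastically smaller than $R_{3m}$. By \eqref{eq:irregular}, the irregular
blocks contribute at most
\[
A\,\E H\cdot\E\big[(6+2R'^2/m)\,\one\{R'>(\tau-1)\sqrt m\}\big]
\le6\eta(\tau-1)A\,\E H
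\]
to the expectation of \eqref{eq:lift}.

For the regular $U$, fix an environment compatible with some regular
configuration having $d(U)\le\sqrt m$. Again $|s|\le\tau\sqrt m$. Since $H$
involves only $m$ coordinates, Lemma~\ref{lem:walk}(a) bounds its conditional
mean by $\E H/c_\tau$. Put $x=1+\tau+L_\tau$. By (M1), every configuration in
this environment with oscillation at most $L_\tau\sqrt m$ has
$d(W_U)\le x\sqrt m$. By Lemma~\ref{lem:walk}(b), this has conditional
probability at least $1/2$. Hence
\[
\E\big[\one\{d(U)\le\sqrt m,\ U\text{ regular}\}H(Z_{\tilde U})\big]
\le\frac{2\,\E H}{c_\tau}\,\P\big(d(W_U)\le x\sqrt m\big).
\]
By \eqref{eq:merge}, the probabilities on the right sum over $U$ to at most
$3\lceil x^2\rceil M$.

With $C_\tau=6\lceil x^2\rceil/c_\tau$, the expectation of \eqref{eq:lift} is
therefore at most $(C_\tau M+6\eta(\tau-1)A)\,r\,\E F_r$. Since
$\sum_rrF_r\le F\cdot(1+(\delta^2+R^2)/\ell)$, summing over $r$ gives
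\begin{equation}
\label{eq:step2}
A\le C_\tau M+6\eta(\tau-1)A.
\end{equation}

\noindent\textbf{Step 3: solving for $A$.}
Choose $\tau_2\ge2$ with $6\eta(\tau_2-1)\le1/4$. Next choose $\tau_1\ge2$ with
$4C_{\tau_2}\eta(\tau_1)\le1/4$, and set $m_0=\max(m_{\tau_1},m_{\tau_2})$. These
choices depend only on $f$. Inequality \eqref{eq:step2} at $\tau_2$ and
inequality \eqref{eq:step1} at $\tau_1$ give
$A\le6C_{\tau_2}\kappa/c_{\tau_1}+A/2$. As $A$ is finite, $A\le C\kappa$. Taking
$\delta=0$ in \eqref{eq:A} proves \eqref{eq:transfer} for $\ell\ge m_0$.

If $\ell<m_0$, merge the blocks in groups of $m_0$ to form blocks $U$, and apply
\eqref{eq:A} to $\sum_{V\subseteq U}F(Z_V)$. For each $V\subseteq U$ we have
$R(Z_U)^2\le2R(Z_V)^2+2R'^2$, with $R'$ independent of $Z_V$ and
$\E R'^2\le4m_0\ell$. This gives \eqref{eq:transfer} with $9m_0A$ in place of
$C\kappa$.
\end{proof}

\subsection{Error bounds for contrasts}

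For a position $b$, let
\[
\cV(b)=\{g_{s,b,e},\ u_{s,b},\ u_{b,e}:\ 0\le s<b<e\le n\}.
\]
This family contains every comparison of means across $b$, and every local mean
on either side of $b$. Define $\psi$ according to the noise distribution:
\[
\psi(x,N)=
\begin{cases}
CNx^Ce^{-x^2/2}&\text{for Gaussian noise},\\
C\big(Ne^{-(1-\epsilon)x^2/2}+x^{2-q}\big)&\text{if }\E|Z_1|^q<\infty
\text{ for some }q>2.
\end{cases}
\]
In the first case $C$ is an absolute constant. In the second, $\epsilon\in(0,1)$
is arbitrary and $C$ depends on $f$, $q$ and $\epsilon$.

\begin{theorem}
\label{thm:contrasts}
The following hold for every tube algorithm, every $\theta$ and every $x\ge2$.
\begin{itemize}
\item[(a)] For any fixed $h$, the probability that $|g_{b-h,b,b+h}^TZ|>x$ for
some $b\in\cC(Y)$ with $h\le b\le n-h$ is at most $\kappa\,\psi(x,1)$.
\item[(b)] The probability that $|v^TZ|>x$ for some $b\in\cC(Y)$ and some
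$v\in\cV(b)$ is at most $\kappa\,\psi(x,\log n)$.
\item[(c)] Form the segment contrasts $v_j$ from any data-dependent subset of
$\cC(Y)$. Then $\E\#\{j:|v_j^TZ|>x\}\le\kappa\,\psi(x,\log n)$.
\end{itemize}
\end{theorem}

In particular, for $k$-step BS or FL with Gaussian noise, the multipliers
\begin{equation}
\label{eq:finite}
\sqrt{2\log(k/\alpha)}+C\qquad\text{and}\qquad
\sqrt{2\log\big((k\log n)/\alpha\big)}+C
\end{equation}
give simultaneous coverage $1-\alpha$ in (a) and (b) respectively, for all $n$,
$k$ and $\alpha$.

The proof needs a tail bound at a fixed location, which is derived in
Appendix~\ref{app:tails}. For $r\ge2$, let $\cG(L,r)\subset\R^L$ consist of the
vectors $u_{s,e}$ with $e-s\ge L/r$, and the vectors $g_{s,b,e}$ whose arms both
have length at least $L/r$. Put $G(z)=\max_{v\in\cG(L,r)}|v^Tz|$.

\begin{lemma}
\label{lem:tails}
For $x\ge1$, the quantity $\E[(1+R_L^2/L)\one\{G(Z_{1:L})>x\}]$ is at most
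$C(rx)^Ce^{-x^2/2}$ for Gaussian noise. With $q>2$ moments it is at most
$C(e^{-(1-\epsilon)x^2/2}+L^{1-q/2}x^{2-q})$, where $C$ depends on $f$, $q$,
$\epsilon$ and $r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:contrasts}]
Fix $\rho\ge1$, and put $x'=x/(1+\rho^{-1/2})$ and $r=8\rho$. Suppose that
$b\in\cC(Y)$, $v\in\cV(b)$ and $|v^TZ|>x$. If $v=g_{s,b,e}$ has one arm more than
$\rho$ times as long as the other, then \eqref{eq:vectors} shows that
$|w^TZ|>x'$ for $w=u_{s,b}$ or $w=u_{b,e}$. In all other cases take $w=v$.

Let $(s',e']$ be the support of $w$, let $2^i\le e'-s'<2^{i+1}$, and put
$L=2^{i+2}$. For each such $L$, fix two tilings of length $L$ that are offset by
$L/2$. The set $\{s',\ldots,e'\}$ contains $b$ and has at most $L/2$ points, so
it lies in a block $V$ of one of these tilings. The restriction of $w$ to $V$
belongs to $\cG(L,r)$. Thus $V$ meets $\cC(Y)$ and $G(Z_V)>x'$. Call such a
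block {\it bad}.

Theorem~\ref{thm:transfer}, with $F=\one\{G>x'\}$, and Lemma~\ref{lem:tails}
bound the expected number of bad blocks of each length $L$. For Gaussian noise
take $\rho=x^4$, so that $x'\ge x-1/x$. The bound is then
$C\kappa x^Ce^{-x^2/2}$. With $q$ moments, take $\rho$ to be a large constant and
use the lemma with $\epsilon/2$. The bound is then
$C\kappa(e^{-(1-\epsilon)x^2/2}+L^{1-q/2}x^{2-q})$.

Part (a) involves a single $L$. Part (b) involves $O(\log n)$ dyadic values of
$L$, over which $L^{1-q/2}$ is summable. In part (c), a changepoint assigned to
a bad block $V$ is an endpoint of a segment that lies in $V$ and has length at
least $L/r$. The segments are disjoint, so at most $2r$ changepoints are
assigned to $V$. This factor is absorbed in $\psi$.
\end{proof}

\subsection{Sharpness}

\begin{theorem}
\label{thm:sharp}
Let the noise be Gaussian, and fix $\alpha\in(0,1)$. For $k$-step BS and for
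$k$-step FL, the following hold as $n\to\infty$, uniformly over $3\le k\le n/2$.
\begin{itemize}
\item[(a)] $K_{n,k}(\alpha)=x_{n,k}+o(1)$.
\item[(b)] Let $J_1,\ldots,J_k$ be any intervals, possibly randomized, such that
$\P_\theta(v_j^T\theta\in J_j\text{ for all }j)\ge1-\alpha$ for every $\theta$.
Then $\sup_\theta\E_\theta\max_j|J_j|\ge c_\alpha\sigma x_{n,k}$ for large $n$,
where $c_\alpha>0$ depends only on $\alpha$.
\end{itemize}
For the two segment contrasts produced by one step of CBS, both statements hold
with $\sqrt{2\log n}$ in place of $x_{n,k}$.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. For the lower bounds, we construct
signals that force the first $k-1$ steps and leave the last step to choose among
roughly $k\log n$ nearly independent contrasts. Part (b) covers every method of
forming intervals for these targets, including conditional ones.

\section{Practicalities and extensions}

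\subsection{Practical considerations}

We have not computed the constant $C$ in \eqref{eq:finite}, and our proof would
give a large value. Asymptotically it is not needed, and neither is knowledge of
$\sigma$. Let $p=\lfloor n/2\rfloor$ and
$\hat\sigma^2=(2p)^{-1}\sum_{i=1}^p(Y_{2i}-Y_{2i-1})^2$.

\begin{corollary}
\label{cor:practice}
Let $\cC_k$ be the output of $k$-step BS or FL, and fix $\epsilon>0$. The
following hold as $n\to\infty$, uniformly in $\theta$ and $\sigma$.
\begin{itemize}
\item[(a)] For Gaussian noise, with probability tending to one,
\[
|v^T(Y-\theta)|\le\hat\sigma(x_{n,k}+\epsilon)\quad
\text{for all }k,\text{ all }b\in\cC_k\text{ and all }v\in\cV(b).
\]
\item[(b)] Suppose $\E|Z_1|^q<\infty$ for some $q>2$. Among the $k$ intervals
$v_j^TY\pm(1+\epsilon)\hat\sigma\sqrt{2\log\log n}$, the expected fraction that
miss their targets tends to zero, uniformly in $k$. For fixed $k$, they cover
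simultaneously with probability tending to one.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\hat\sigma^2/\sigma^2=\|a+\xi\|_2^2/p$, where
$\xi_i=(Z_{2i}-Z_{2i-1})/\sqrt2$ and $a$ is deterministic. If $w$ is a unit
vector parallel to $a$, then $\|a+\xi\|_2^2\ge\|\xi\|_2^2-(w^T\xi)^2$, and
$\E(w^T\xi)^2=1$. Hence $\hat\sigma/\sigma\ge1-o_P(1)$ uniformly in $\theta$.
For Gaussian noise the error is $O_P(n^{-1/2})$, while
$x_{n,k}=O(\sqrt{\log n})$. It therefore suffices to prove both claims with
$\sigma$ in place of $\hat\sigma$.

For (a), apply Theorem~\ref{thm:contrasts}(b) to $\min(2^i,n-1)$ steps, with
$x=x_i+\epsilon/2$ and $x_i=x_{n,2^i}$. The total error probability is at most
$C\sum_{i\ge0}x_i^Ce^{-\epsilon x_i/2}$. This tends to zero because
$x_i^2=2i\log2+2\log\log n$. The claim follows since the sets $\cC_k$ are nested
and $x_{n,2k}-x_{n,k}\to0$ uniformly in $k$. Part (b) is
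Theorem~\ref{thm:contrasts}(c), divided by $k$, with a sufficiently small
$\epsilon$ in $\psi$.
\end{proof}

These results bear on several choices discussed by \citet{hyun2021}.

\begin{itemize}
\item \textbf{Stopping and post-processing.} In
Corollary~\ref{cor:practice}(a), the analyst may choose $k$ by an information
criterion, by cross-validation or by eye. Any changepoints may then be
discarded, and the arms of each contrast may be chosen after seeing the data.

\item \textbf{Error variance.} The estimate $\hat\sigma$ preserves validity for
every $\theta$. It is consistent whenever
$\sum_i(\theta_{i+1}-\theta_i)^2=o(n\sigma^2)$.

\item \textbf{Heavy tails.} Corollary~\ref{cor:practice}(b) covers Laplace and
Student noise, without a bootstrap or a minimum segment length. CBS can isolate
the largest outlier, and under $t_\nu$ noise it needs a multiplier of order at
least $n^{1/\nu}$ (Appendix~\ref{app:sharp}).

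\item \textbf{Conditional coverage.} Our guarantees are unconditional. If the
probability of any miss is $\beta$, Markov's inequality shows that coverage
given the selected model is at least $1-\alpha$, except on models of total
probability at most $\beta/\alpha$. In Corollary~\ref{cor:practice}(a) this
probability tends to zero. We do not claim coverage given every model.
\end{itemize}

\subsection{Extension: a limit on detection}

An algorithm that rarely selects local bursts of noise also rarely selects local
bursts of signal. Theorem~\ref{thm:transfer} quantifies this too.

\begin{proposition}
Let the noise be Gaussian, and let $\cC$ be a tube algorithm that returns at
most $k\ge1$ points. Fix $\theta$, $\Delta$ and $\ell\le n/3$. Choose uniformly
one of the blocks $(3(i-1)\ell,3i\ell]\subseteq(0,n]$, and add $\Delta$ to
$\theta$ on its middle third. The probability that $\cC(Y)$ meets the chosen
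block is at most $Ck(\ell+\Delta^2\ell^2/\sigma^2)/n$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:transfer} at length $3\ell$, with $F$ the likelihood
ratio for a shift of $\Delta/\sigma$ on the middle third. The term for block $V$
on the left of \eqref{eq:transfer} is the probability that $\cC(Y)$ meets $V$
when the shift is placed in $V$. The shift increases the oscillation by at most
$|\Delta|\ell/\sigma$, so the right side is at most
$Ck(1+\Delta^2\ell/\sigma^2)$. Divide by the number of blocks,
$\lfloor n/(3\ell)\rfloor$.
\end{proof}

When $k\ell\ll n$, BS and FL therefore cannot find a typical aberration unless
its area $|\Delta|\ell$ is at least of order $\sigma\sqrt{n/k}$.

\section{Conclusions}

We have determined the worst-case effect of selection on classical intervals
after BS and FL. It amounts to multiplying the number of tests by $\log n$,
whereas one step of CBS multiplies it by $n$. The difference comes from the
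shape of the selection events, and the same shape limits the ability of BS and
FL to find short segments.

Several questions remain. Finite-sample calibration would need a good numerical
constant in Theorem~\ref{thm:transfer}. For WBS we have only an upper bound,
with $k+2B$ in place of $k$. It would also be useful to extend the main
inequality to dependent noise and to regression trees with several covariates.

\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}

\bibitem[Berk et al.(2013)]{berk2013}
Berk, R., Brown, L., Buja, A., Zhang, K. and Zhao, L. (2013). Valid
post-selection inference. {\it Ann. Statist.} 41, 802--837.

\bibitem[Boucheron et al.(2013)]{boucheron2013}
Boucheron, S., Lugosi, G. and Massart, P. (2013). {\it Concentration
Inequalities}. Oxford University Press.

\bibitem[Burkholder and Gundy(1970)]{burkholder1970}
Burkholder, D. L. and Gundy, R. F. (1970). Extrapolation and interpolation of
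quasi-linear operators on martingales. {\it Acta Math.} 124, 249--304.

\bibitem[Carrington and Fearnhead(2025)]{carrington2025}
Carrington, R. and Fearnhead, P. (2025). Improving power by conditioning on less
in post-selection inference for changepoints. {\it Stat. Comput.} 35, 8.

\bibitem[Darling and Erd\H{o}s(1956)]{darling1956}
Darling, D. A. and Erd\H{o}s, P. (1956). A limit theorem for the maximum of
normalized sums of independent random variables. {\it Duke Math. J.} 23,
143--155.

\bibitem[Davies and Kovac(2001)]{davies2001}
Davies, P. L. and Kovac, A. (2001). Local extremes, runs, strings and
multiresolution. {\it Ann. Statist.} 29, 1--65.

\bibitem[Dharamshi et al.(2026)]{dharamshi2026}
Dharamshi, A., Zou, R. and Witten, D. (2026). Testing hypotheses via
orthogonalization. arXiv:2606.29732.

\bibitem[Duy et al.(2020)]{duy2020}
Duy, V. N. L., Toda, H., Sugiyama, R. and Takeuchi, I. (2020). Computing valid
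p-value for optimal changepoint by selective inference using dynamic
programming. {\it Adv. Neural Inf. Process. Syst.} 33.

\bibitem[Einmahl and Li(2008)]{einmahl2008}
Einmahl, U. and Li, D. (2008). Characterization of LIL behavior in Banach space.
{\it Trans. Amer. Math. Soc.} 360, 6677--6693.

\bibitem[Fithian et al.(2014)]{fithian2014}
Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model
selection. arXiv:1410.2597.

\bibitem[Frick et al.(2014)]{frick2014}
Frick, K., Munk, A. and Sieling, H. (2014). Multiscale change point inference.
{\it J. R. Stat. Soc. B} 76, 495--580.

\bibitem[Friedman et al.(2007)]{friedman2007}
Friedman, J., Hastie, T., H\"ofling, H. and Tibshirani, R. (2007). Pathwise
coordinate optimization. {\it Ann. Appl. Stat.} 1, 302--332.

\bibitem[Fryzlewicz(2014)]{fryzlewicz2014}
Fryzlewicz, P. (2014). Wild binary segmentation for multiple change-point
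detection. {\it Ann. Statist.} 42, 2243--2281.

\bibitem[Fryzlewicz(2024)]{fryzlewicz2024}
Fryzlewicz, P. (2024). Narrowest significance pursuit: inference for multiple
change-points in linear models. {\it J. Amer. Statist. Assoc.} 119, 1633--1646.

\bibitem[He and Liu(2026)]{he2026}
He, J. and Liu, S. (2026). Pseudo-marginal sampling for selective inference.
arXiv:2611.13492.

\bibitem[Hoefling(2010)]{hoefling2010}
Hoefling, H. (2010). A path algorithm for the fused lasso signal approximator.
{\it J. Comput. Graph. Statist.} 19, 984--1006.

\bibitem[Hyun et al.(2018)]{hyun2018}
Hyun, S., G'Sell, M. and Tibshirani, R. J. (2018). Exact post-selection
inference for the generalized lasso path. {\it Electron. J. Stat.} 12,
1053--1097.

\bibitem[Hyun et al.(2021)]{hyun2021}
Hyun, S., Lin, K., G'Sell, M. and Tibshirani, R. J. (2021). Post-selection
inference for changepoint detection algorithms with application to copy number
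variation data. {\it Biometrics} 77, 1037--1049. arXiv:1812.03644.

\bibitem[Jewell et al.(2022)]{jewell2022}
Jewell, S., Fearnhead, P. and Witten, D. (2022). Testing for a change in mean
after changepoint detection. {\it J. R. Stat. Soc. B} 84, 1082--1104.

\bibitem[Jia et al.(2024)]{jia2024}
Jia, Y., Liu, J., Wang, G., Wang, Z. and Zou, C. (2024). TUNE:
algorithm-agnostic inference after changepoint detection. arXiv:2409.15676.

\bibitem[Kivaranovic and Leeb(2021)]{kivaranovic2021}
Kivaranovic, D. and Leeb, H. (2021). On the length of post-model-selection
confidence intervals conditional on polyhedral constraints. {\it J. Amer.
Statist. Assoc.} 116, 845--857.

\bibitem[Lee et al.(2016)]{lee2016}
Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. E. (2016). Exact post-selection
inference, with application to the lasso. {\it Ann. Statist.} 44, 907--927.

\bibitem[Olshen et al.(2004)]{olshen2004}
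Olshen, A. B., Venkatraman, E. S., Lucito, R. and Wigler, M. (2004). Circular
binary segmentation for the analysis of array-based DNA copy number data.
{\it Biostatistics} 5, 557--572.

\bibitem[Ota(2026)]{ota2026}
Ota, H. (2026). Sharp bounds for near-maximizers of Gaussian processes.
arXiv:2611.16233.

\bibitem[Petrov(1975)]{petrov1975}
Petrov, V. V. (1975). {\it Sums of Independent Random Variables}. Springer.

\bibitem[Tibshirani et al.(2005)]{tibshirani2005}
Tibshirani, R., Saunders, M., Rosset, S., Zhu, J. and Knight, K. (2005).
Sparsity and smoothness via the fused lasso. {\it J. R. Stat. Soc. B} 67,
91--108.

\bibitem[Vostrikova(1981)]{vostrikova1981}
Vostrikova, L. (1981). Detecting ``disorder'' in multidimensional random
processes. {\it Soviet Math. Dokl.} 24, 55--59.

\bibitem[Williams(1974)]{williams1974}
Williams, D. (1974). Path decomposition and continuity of local time for
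one-dimensional diffusions, I. {\it Proc. London Math. Soc.} 28, 738--768.

\bibitem[Zrnic and Fithian(2024)]{zrnic2024}
Zrnic, T. and Fithian, W. (2024). Locally simultaneous inference. {\it Ann.
Statist.} 52, 1227--1253.

\end{thebibliography}
\end{small}

\appendix

\section{Additional proofs}

\subsection{Proof of Proposition~\ref{prop:fl} (fused lasso)}
\label{app:fl}

\paragraph{Fixed $\lambda$.} Let $I_t^\lambda=\{a:|\hat S_t-S_t-a|\le\lambda\}$,
and suppose that $\cC_\lambda(y)$ avoids $W$. If $a_t\in I_t^\lambda$ for all
$t\in W$, the fit for $y$ satisfies \eqref{eq:kkt} for $y^a$. The two fits then
coincide, and $\cC_\lambda(y^a)$ avoids $W$.

Conversely, suppose that $\cC_\lambda(y^a)$ avoids $W$. On the subspace of
vectors with no jump in $W$, the objectives for $y$ and $y^a$ differ by a
constant. Both fits lie in this subspace, so they coincide by strict convexity.
Then \eqref{eq:kkt} gives $a_t\in I_t^\lambda$.

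\paragraph{Fixed $k$.} Let $\lambda^*$ be the $k$th largest entry time for $y$.
If $\lambda^*=0$, all positions are returned and there is nothing to prove.
Otherwise $\cC(y)=\cC_\lambda(y)$ for all $\lambda$ slightly below $\lambda^*$.
Let $I_t(y)$ be the set of shifts that belong to $I_t^\lambda$ for all
$\lambda<\lambda^*$ close enough to $\lambda^*$. This is an increasing union of
intervals containing $0$, and hence an interval.

Suppose that $a_t\in I_t(y)$ for all $t\in W$. Then $\cC_\lambda(y^a)=\cC(y)$ for
$\lambda$ slightly below $\lambda^*$. This set has at least $k$ points, so it
contains $\cC(y^a)$, which therefore avoids $W$.

Conversely, suppose that $\cC(y^a)$ avoids $W$, and let $\lambda'>0$ be the
$k$th largest entry time for $y^a$. For $\lambda$ slightly below
$\max(\lambda^*,\lambda')$, neither fit jumps in $W$, so the fits coincide. One
of them has at least $k$ jumps, so both do, and $\lambda'=\lambda^*$. It follows
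from \eqref{eq:kkt} that $a_t\in I_t(y)$.

\paragraph{Ties.} Almost surely $Y_t\ne Y_{t+1}$ for all $t$, so all entry times
are positive. At $\lambda=\lambda_t$, continuity gives $|\hat S_t-S_t|=\lambda$.
Let $s<t<e$ be the neighbors of $t$ in $\cC_\lambda\cup\{0,n\}$, and let $D_t$ be
the right side of \eqref{eq:chord} with $b=t$. By \eqref{eq:kkt},
$D_t=\gamma\lambda_t$, where $\gamma$ ranges over a finite deterministic set.
Almost surely $D_t\ne0$, and so $\gamma\ne0$. A tie $\lambda_t=\lambda_{t'}$
forces $D_t/\gamma=D_{t'}/\gamma'$. This is one of finitely many linear
equations, and it is nontrivial because only its left side involves $S_t$. Ties
therefore have probability zero. \qed

\subsection{Proof of Lemma~\ref{lem:walk} (random walks)}
\label{app:walk}

The variables $T_m^2/m$ converge in law and their means converge to the mean of
the limit, so they are uniformly integrable. Doob's inequality gives
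$\E(R_m-u)_+^2\le4\,\E(|T_m|-u)_+^2$ for $u\ge0$. Hence the $R_m^2/m$ are
uniformly integrable too, and $\eta(\tau)\to0$.

Let $f_m$ be the density of $T_m$ and $\phi$ the standard normal density. Since
$f$ is bounded, the local limit theorem \citep[Chapter VII]{petrov1975} gives
$\sup_x|\sqrt mf_m(x\sqrt m)-\phi(x)|\to0$. Consequently, for large $m$ and
$m\le j\le3m$, we have $f_j\le C/\sqrt m$ everywhere and $f_j(u)\ge c/\sqrt m$
for $|u|\le(2\tau+2)\sqrt m$. Here $c$ depends on $\tau$.

The density ratio in (a) is $f_{2m}(s-u)/f_{3m}(s)\le C/c$, where $u$ is the sum
of the $m$ coordinates. For (b), $R_{3m}$ is at most the sum of the oscillations
of the three thirds. By (a) and Kolmogorov's inequality,
$\P_s(R_{3m}>L\sqrt m)\le27C/(cL^2)$, which is below $1/2$ for large $L$. For
(c), the density of $T_t$ under $\P_s$ is $f_t(u)f_{3m-t}(s-u)/f_{3m}(s)$. This
is at least $c^2/(C\sqrt m)$ for $|u|\le(\tau+2)\sqrt m$. \qed

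\subsection{Proof of Lemma~\ref{lem:tails} (tails at a fixed location)}
\label{app:tails}

Write $G=G(Z_{1:L})$. Each partial sum is either a sum over an interval of
length at least $L/2$, or a difference of two such sums. Hence
$R_L\le2\sqrt L\,G$, and the quantity to be bounded is at most
\[
(1+4x^2)\,\P(G>x)+\int_x^\infty8t\,\P(G>t)\,dt.
\]
It remains to bound the tail of $G$.

\paragraph{Gaussian noise.} By \eqref{eq:vectors}, two vectors of the same type
in $\cG(L,r)$ whose indices differ by at most $\Delta$ have squared distance at
most $Cr\Delta/L$. For $\delta\le1$, the family can therefore be split into at
most $(Cr/\delta^2)^3$ cells of diameter at most $\delta$. Take
$\delta=(rx)^{-2}$. By Dudley's entropy bound, the maximum of $v^TZ$ over one
cell has mean at most $C\int_0^\delta\sqrt{\log(Cr/t^2)}\,dt\le C/x$. This
maximum is a 1-Lipschitz function of $Z$. By Gaussian concentration, it exceeds
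$x$ with probability at most $\exp(-(x-C/x)_+^2/2)\le Ce^{-x^2/2}$. (See
\citet{boucheron2013} for both inequalities.) A union bound over cells and signs
gives $\P(G>x)\le C(rx)^Ce^{-x^2/2}$.

\paragraph{Noise with $q$ moments.} We use the Fuk--Nagaev inequality of
\citet{einmahl2008}. Let $X_i$ be independent centered elements of a separable
Banach space, and let $\Lambda^2$ be the supremum of $\sum_i\E\varphi(X_i)^2$
over linear functionals $\varphi$ of norm at most one. Then for $q>2$,
$\epsilon>0$ and $t>0$,
\[
\P\Big(\Big\|\sum_iX_i\Big\|\ge2\,\E\Big\|\sum_iX_i\Big\|+t\Big)\le
\exp\Big(-\frac{t^2}{(2+\epsilon)\Lambda^2}\Big)
+\frac{C_{q,\epsilon}}{t^q}\sum_i\E\|X_i\|^q .
\]
Take $X_i=(v_iZ_i)_{v\in\cG(L,r)}$ with the supremum norm, where $v_i$ now denotes
the $i$th coordinate of $v$. Then $\Lambda=1$ and $\|X_i\|\le\sqrt{r/L}\,|Z_i|$.
Also $G\le4\sqrt{r/L}\,R_L$, so $\E G\le8\sqrt r$. It follows that
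$\P(G>x)\le C(e^{-(1-\epsilon)x^2/2}+L^{1-q/2}x^{-q})$. Using this bound with
$\epsilon/2$ in the integral above completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:sharp} (sharpness)}
\label{app:sharp}

We may take $\sigma=1$. Write $x=x_{n,k}$.

\paragraph{Upper bounds.} By Theorem~\ref{thm:contrasts}(b), the multiplier
$x+\epsilon$ has error probability at most $Cx^Ce^{-\epsilon x}\to0$. The
algorithm that returns every position is trivially a tube algorithm. Hence
$x_{n,n}+\epsilon=\sqrt{2\log n}+\epsilon+o(1)$ suffices for any algorithm,
including CBS.

\paragraph{Forcing the first $k-1$ steps.} Let
$m=\lfloor(n-2)/(k-2)\rfloor\ge2$, and choose $1=c_1<\cdots<c_{k-1}=n-1$ with
gaps of at least $m$. For $c_j<t<c_{j+1}$, put $g_t=g_{c_j,t,c_{j+1}}$, and write
\eqref{eq:chord} as $w_t\,g_t^Ty=D_t(y)$. Let $\cT$ be a nonempty set of such
positions, and let $u\in\R$. For $\xi\in\R^n$, define
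\[
\hat t=\mathop{\mathrm{argmax}}_{t\in\cT}\ g_t^T\xi\quad\text{for BS},\qquad
\hat t=\mathop{\mathrm{argmax}}_{t\in\cT}\ w_t(g_t^T\xi-u)\quad\text{for FL}.
\]
In both cases, $g_{\hat t}^T\xi>u$ whenever $\max_{t\in\cT}g_t^T\xi>u$.

\begin{lemma}
\label{lem:force}
For every bounded set of vectors $\xi$ there is a $\theta^0$ with the following
property. Whenever $\xi$ is in the set and $\hat t$ is unique, the $k$-step
algorithm applied to $\theta^0+\xi$ returns $\{c_1,\ldots,c_{k-1},\hat t\}$. The
segment contrast at $\hat t$ is then $g_{\hat t}$.
\end{lemma}

\begin{proof}
Take $\theta^0=\vartheta-\sum_jH_j\one_{(c_j,n]}$, where $\vartheta$ sums to zero
on each segment defined by the $c_j$. The values $D_t(\vartheta)$ can be
prescribed freely, and the steps $H_j$ do not affect them. We choose a large $Q$,
and then $H_{k-1},\ldots,H_1$, each sufficiently large given the earlier
choices.

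For BS, set $D_t(\vartheta)=w_tQ\,\one\{t\in\cT\}$. By the Cauchy--Schwarz
inequality, the score of a single step inside a segment is uniquely maximized at
that step. The first $k-1$ selections are therefore $c_1,\ldots,c_{k-1}$. The
last selection maximizes $|Q\,\one\{t\in\cT\}+g_t^T\xi|$, so it is $\hat t$.

For FL, set $D_t(\vartheta)=2Q-uw_t$ on $\cT$, and $D_t(\vartheta)=Q$ elsewhere.
For $y=\theta^0+\xi$, all $D_t(y)$ are positive. Their maximum, which we call
$2\lambda^*$, is attained only at $\hat t$, and $\lambda^*\le2Q$. For
$\lambda\le2Q$, consider the path that linearly interpolates the values $0$,
$S_{c_j}-\lambda$ and $S_n$ at $0$, $c_j$ and $n$. Its slope drops at every
$c_j$, and at other positions it exceeds $S_t$ by $D_t(y)-\lambda$. It thus
satisfies \eqref{eq:kkt} exactly when $\lambda\ge\lambda^*$. At $\lambda^*$, the
only tight constraints are at the $c_j$ and at $\hat t$. By continuity, slightly
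below $\lambda^*$ the fit still jumps down at every $c_j$, and can jump elsewhere
only at $\hat t$. It must do so, since otherwise it would equal the infeasible
path above.
\end{proof}

\paragraph{Nearly independent candidates.} Let $\beta=\lceil(k\log n)^2\rceil$,
and let $\cT$ consist of the positions $c_j+\beta^i$ with $j\le k-2$, $i\ge0$ and
$\beta^i<m$. Its size is $N=(k-2)\lceil\log m/\log\beta\rceil$. Considering
$k\le\sqrt n$ and $k>\sqrt n$ separately shows that, for large $n$,
\[
c\,k(\log n)/x^2\le N\le k\log n,\qquad\text{and so}\qquad
\sqrt{2\log N}=x+o(1).
\]
Let $\Gamma$ be the Gram matrix of $(g_t)_{t\in\cT}$. Vectors from different
segments are orthogonal. In a segment of length $m'$, offsets $i<j$ have inner
product $\sqrt{i(m'-j)/(j(m'-i))}\le\sqrt{i/j}$. Thus
$\|\Gamma-I\|_F^2\le4N/\beta\to0$. The Kullback--Leibler divergence of
$\mathcal N(0,\Gamma)$ from $\mathcal N(0,I)$ is $O(\|\Gamma-I\|_F^2)$, so these
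laws are $o(1)$ apart in total variation.

\paragraph{Lower bound in (a).} It follows that
$\max_{t\in\cT}g_t^TZ=x+o_P(1)$. Apply Lemma~\ref{lem:force} with $\xi=Z$,
$u=x-\epsilon$, and a bounded set of probability at least $1-1/n$. Under
$\theta^0$, some segment contrast has error above $x-\epsilon$ with probability
tending to one.

\paragraph{Part (b).} Let $\epsilon=(1-\alpha)/8$. Let $u$ be the larger root of
$Nu\phi(u)=A_0$, for a constant $A_0$ to be chosen. Then $u/x\to1$. Draw
$\mu_t$, $t\in\cT$, independently from the density $e^{\mu^2/2-u\mu}/\zeta$ on
$[0,u/2]$. The exponent lies between $-u\mu$ and $-3u\mu/4$, so $\zeta$ is of
order $1/u$.

Let $(h_t)$ be the basis dual to $(g_t)_{t\in\cT}$ within their span. Put
$\xi=Z+\sum_t\mu_th_t$, and take $\theta^0$ from Lemma~\ref{lem:force} for a
bounded set of probability at least $1-\epsilon$. We place on $\theta$ the prior
$\theta^0+\sum_t\mu_th_t$. The target at $\hat t$ is then $\mu_{\hat t}$ plus a
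known quantity. Given $\mu$, the vector $X=(g_t^T\xi)_{t\in\cT}$ has law
$\mathcal N(\mu,\Gamma)$. The component of $\xi$ orthogonal to the $g_t$ is
independent of $(\mu,X)$. At a cost of at most $\epsilon$ in probability, we may
replace $\Gamma$ by $I$, which makes the pairs $(\mu_t,X_t)$ independent.

At $X_t=u+y/u$, the joint density of $(\mu_t,X_t)$ is
$\phi(X_t)e^{y\mu_t/u}/\zeta$. For $y\ge0$, this gives
\[
\P(X_t>u)\ge c\,u\phi(u),\qquad \P(X_t>u+y/u)\le Cu\phi(u)e^{-y/2},
\]
and shows that the posterior density of $\mu_t$ is at most $2e^{y/2}/u$. Choose
$A_0$ with $e^{-cA_0}\le\epsilon$, then $y_0$ with $CA_0e^{-y_0/2}\le\epsilon$,
and then $c_0$ with $2c_0e^{y_0/2}\le\epsilon$. With probability at least
$1-2\epsilon$ we have $u<X_{\hat t}\le u+y_0/u$. Since $\hat t$ is a function of
$X$, on this event any interval of length at most $c_0u$ covers its target with
posterior probability at most $\epsilon$.

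Altogether, the probability that all $J_j$ cover and $\max_j|J_j|\le c_0u$ is at
most $5\epsilon$. The probability that they all cover is at least
$1-\alpha=8\epsilon$. Thus $\E\max_j|J_j|\ge3\epsilon c_0u$ under the prior,
which proves (b).

\paragraph{CBS.} Let $N=\lfloor n/3\rfloor$ and $\cT=\{2,5,\ldots,3N-1\}$. Let
$\theta^0$ consist of $N$ copies of $(-Q/2,Q,-Q/2)$, followed by zeros. Its
partial sums lie in $\{0,\pm Q/2\}$. For $n\ge4$, the CBS statistic of $\theta^0$
is therefore maximized exactly at the pairs $(t-1,t)$ with $t\in\cT$. For bounded
$\xi$ and large $Q$, CBS applied to $\theta^0+\xi$ returns $\{\hat t-1,\hat t\}$,
where $\hat t$ maximizes $\xi_t$ over $\cT$. The first segment contrast is given
by
\[
v_1^Ty=\sqrt{1-1/\hat t}\,\big(y_{\hat t}-S_{\hat t-1}/(\hat t-1)\big).
\]
Take $\xi=Z$. Then $\hat t$ is uniform on $\cT$, and the strong law of large
numbers gives
\[
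v_1^TZ=\big(1-O_P(1/n)\big)\max_{t\in\cT}Z_t+o_P(1).
\]
This is $\sqrt{2\log n}+o_P(1)$ for Gaussian noise, which proves (a). Under
$t_\nu$ noise it is of order $n^{1/\nu}$.

For (b), repeat the preceding argument with $h_t=\one_{\{t\}}$ and $X_t=\xi_t$.
Given the data and all $\mu_t$ with $t\ne\hat t$, the target $v_1^T\theta$ is an
affine function of $\mu_{\hat t}$ with slope at least $1/\sqrt2$. The same bound
follows, up to this factor. \qed

\end{document}
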